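\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}

\title{The exact supersymmetric EFThedron at fixed derivative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the allowed region of the Wilson coefficients $g_{k,q}$ of any one derivative order $k$ in the colour-ordered gluon amplitude with $\N=0,\dots,4$ supersymmetry, given a dispersion relation, positivity, and crossing symmetry at all orders. Its closure is cut out by $k$ explicit null constraints for $\N\le3$ and by $k+1$ for $\N=4$. These include the fixed-$u$ sum rules, which we derive without any assumption on the fixed-$u$ Regge limit. Every point of the region is approached by rational amplitudes with positive partial waves, so no further null constraint can shrink it. For $0<q<k$ the optimal upper bound on $g_{k,q}/g_{k,0}$ is $\binom kq$ when $\N\le3$. When $\N=4$ it is $\frac23\binom kq$ for $k\ge3$ and $\frac32$ for $k=2$.
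\end{abstract}

\section{Introduction}

Dispersion relations turn the unitarity of an unknown UV completion into inequalities on Wilson coefficients, which define the EFThedron \cite{AHH}. Liu and You \cite{LY} constructed the super polynomials, the partial waves for the exchange of a massive multiplet of $\N$-extended supersymmetry. They applied them to the colour-ordered gluon amplitude
\begin{equation}\label{amp}
A(1^+,2^-,3^+,4^-)=[13]^2\langle24\rangle^2\big(\text{massless poles}+f(s,t)\big),\qquad
f=\sum_{0\le q\le k}g_{k,q}\,s^{k-q}t^q .
\end{equation}
At each order $k$ they intersect a cyclic polytope with the crossing plane $g_{k,q}=g_{k,k-q}$. This gives an outer bound, because the same spectrum must also satisfy crossing at every other order.

In this paper we impose all of these conditions and find the exact allowed region of $\vec g_k=(g_{k,0},\dots,g_{k,k})$, up to its boundary, for every $k$ and $\N$. It is a slice of an explicit convex cone, given in \eqref{cone}. From it we obtain, for $1\le q\le k-1$,
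\begin{equation}\label{main}
\boxed{\;0\le\frac{g_{k,q}}{g_{k,0}}\le
\begin{cases}
\binom kq, & \N\le3,\\[2pt]
\frac23\binom kq, & \N=4,\ k\ge3,\\[2pt]
\frac32, & \N=4,\ k=2,
\end{cases}\qquad\text{and both ends are optimal.}\;}
\end{equation}
Table \ref{tab} compares this with \cite{LY}. The assumptions are the same, and all ten upper bounds improve.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 & & $\N=0$ & $\N=1$ & $\N=2$ & $\N=3$ & $\N=4$\\\hline
$g_{2,1}/g_{2,0}$ & bound of \cite{LY} & $44/7$ & $16/3$ & $22/5$ & $7/2$ & $8/3$\\
 & exact supremum & $2$ & $2$ & $2$ & $2$ & $3/2$\\\hline
$g_{3,1}/g_{3,0}$ & bound of \cite{LY} & $42/5$ & $15/2$ & $20/3$ & $6$ & $6$\\
 & exact supremum & $3$ & $3$ & $3$ & $3$ & $2$\\\hline
\end{tabular}
\caption{Upper bounds at the first two nontrivial orders.}\label{tab}
\end{table}

The use of crossing as null constraints on the spectrum goes back to \cite{TWZ,CHVD}, and the resulting geometry was formulated as a two-variable moment problem in \cite{Into}. For planar amplitudes, Albert and Rastelli \cite{AR} added a second family of null constraints, derived from a separate Regge bound at fixed $u$; see also \cite{FPRS}. The closest work to ours is that of Berman, Elvang and Herderschee \cite{BEH}. They assumed both Regge bounds for $\N=4$ and computed numerical bounds with the two families truncated at a finite order. The same setup is used in \cite{BE,AKR}. In the opposite direction, \cite{HZ,BV} fill in allowed regions numerically. They take combinations of crossing-symmetric building blocks and impose positivity afterwards, a strategy that we also follow.

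For $\N=4$, each inequality in \eqref{main} is implicit in the linear program of \cite{BEH} at the corresponding order. We go beyond that work in three ways. We prove that the fixed-$u$ null constraints follow from the others, so that the second Regge bound is not needed. We prove that the order-$k$ constraints are complete, by showing that exact amplitudes fill the region they allow. Finally, we solve for the optimal bounds in closed form at all orders and for all $\N$.

Section \ref{sec:review} reviews the super polynomials and states our assumptions. Section \ref{sec:null} derives the null constraints, and section \ref{sec:exact} shows that they are complete. Section \ref{sec:bounds} proves \eqref{main}. The classical facts about Jacobi polynomials that we use are listed in appendix \ref{app}.

\section{Review of the supersymmetric EFThedron}\label{sec:review}

Put $b=4-\N$. In the amplitude \eqref{amp} the exchanged multiplets have superspin $n+b/2$ with $n=0,1,2,\dots$. Once the spinor prefactor is removed, the super polynomial of \cite{LY} is proportional to
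\begin{equation}\label{pn}
p_n(\tau)=P_n^{(0,b)}(1+2\tau)=\sum_{q=0}^n v_{n,q}\tau^q,\qquad
v_{n,q}=\binom nq\frac{(n+b+1)_q}{q!},
\end{equation}
where $\tau=t/m^2$ and $(\cdot)_q$ is the rising factorial. We set the mass gap to one and write $x=1/m^2\in(0,1]$. As in \cite{LY}, $f$ obeys an unsubtracted dispersion relation at fixed $t$,
\begin{equation}\label{disp}
f(s,t)=\int d\mu(x,n)\,\frac{p_n(xt)}{1-xs},\qquad g_{k,q}=\int d\mu(x,n)\,x^kv_{n,q},
\end{equation}
where the integral includes the sum over $n$.

We call $\mu$ \emph{admissible} if it is a finite positive measure and $g_{k,q}=g_{k,k-q}$ for all $0\le q\le k$. These are our only assumptions. The order-$k$ EFThedron is the convex cone
\begin{equation}
E_k=\{\vec g_k(\mu):\ \mu\text{ admissible}\}\subset\mathbb R^{k+1}.
\end{equation}
We take $k\ge1$ and write $\vec v_n=(v_{n,0},\dots,v_{n,k})$.

\medskip\noindent\textbf{Convergence}\\
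As noted in \cite{BEH}, crossing and $x\le1$ give
\begin{equation}\label{chain}
0\le g_{k,q}\le g_{q,q}=g_{q,0}\le g_{0,0}.
\end{equation}
For $n\ge q\ge1$ we have $v_{n,q}\ge(n/q)^{2q}$. Hence $x^qn^{2q}\le q^{2q}(1+x^qv_{n,q})$ for all $n$, and $\int x^qn^{2q}d\mu\le2q^{2q}g_{0,0}$. Expanding $\cosh(n\sqrt x/2)$ and using $(2q)!\ge(2q/e)^{2q}$, we find
\begin{equation}\label{moments}
\int x^q(1+n)^{2q}\,d\mu<\infty\quad\text{for all }q,\qquad \int e^{n\sqrt x/2}\,d\mu<\infty .
\end{equation}

\noindent\textbf{Generating functions for sum rules}\\
For a function $G(w)=\sum_qG_qw^q$ analytic at $w=0$, define
\begin{equation}
\pi_n(G)=\sum_{q=0}^nv_{n,q}G_q .
\end{equation}
Thus $\pi_n(w^q)=v_{n,q}$. Since $\binom{q+i-1}{i-1}=\sum_l\binom{i-1}{l}\binom ql$, we also have
\begin{equation}\label{pipole}
\pi_n\big((1-\tau w)^{-i}\big)=\sum_{l=0}^{i-1}\binom{i-1}{l}\frac{\tau^l\,p_n^{(l)}(\tau)}{l!}.
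\end{equation}
A pole at $w=-1$ therefore probes backward scattering, $\tau=-1$.

\section{Null constraints}\label{sec:null}

Fix $k$, and define
\begin{equation}
G_j(w)=(1-w)^j(1+w)^{k-j},\qquad N_j(n)=\pi_n(G_j),\qquad
r_k=\begin{cases}k-1,&\N\le3,\\ k+1,&\N=4.\end{cases}
\end{equation}
Every admissible $\mu$ satisfies the following absolutely convergent sum rules:
\begin{equation}\label{null}
\boxed{\;\int d\mu\;x^kN_j(n)=0\qquad\text{for all odd }j\text{ with }1\le j\le k+r_k .\;}
\end{equation}
There are $k$ of them for $\N\le3$ and $k+1$ for $\N=4$. For $j\le k$, the function $G_j$ is a polynomial whose coefficients are odd under $q\to k-q$. In that case \eqref{null} is the order-$k$ crossing condition used in \cite{LY}. The remaining sum rules come from crossing at all higher orders, as we now show.

\subsection{Derivation}

Let $j$ be odd with $r=j-k$ in the range $1\le r\le r_k$. For $\epsilon>0$ put
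\begin{equation}
\Lambda_\epsilon(x,y)=\frac{(x-y)^j}{(x+y+\epsilon)^r},\qquad
\Lambda_\epsilon[x,n]=\pi_n\big(\Lambda_\epsilon(x,xw)\big),\qquad
I(\epsilon)=\int\Lambda_\epsilon[x,n]\,d\mu .
\end{equation}
The combination $x+y$ corresponds to $1/s+1/t$, which is held fixed in the two-channel symmetric dispersion relation \cite{RS}. At fixed $(x,n)$ we have $\Lambda_\epsilon[x,n]\to x^kN_j(n)$ as $\epsilon\to0$. We show that $I(\epsilon)=0$ for all $\epsilon>0$ and then take this limit.

\medskip\noindent\textbf{Large $\epsilon$}\\
For $\epsilon>2$ the Taylor coefficients in $\Lambda_\epsilon=\sum\lambda_{pq}x^py^q$ are absolutely summable, and $\lambda_{pq}=-\lambda_{qp}$. By \eqref{chain} we may integrate term by term, so $I(\epsilon)=\sum\lambda_{pq}\,g_{p+q,q}=0$.

\medskip\noindent\textbf{Continuation in $\epsilon$}\\
Write $x-y=(2x+\epsilon)-(x+y+\epsilon)$ and expand the numerator of $\Lambda_\epsilon$. The result is a polynomial in $x,y,\epsilon$ of degree $k$, plus multiples of $(2x+\epsilon)^{k+i}(x+y+\epsilon)^{-i}$ with $1\le i\le r$. The polynomial contributes a polynomial in $\epsilon$ to $\Lambda_\epsilon[x,n]$, with coefficients that are integrable by \eqref{chain}. By \eqref{pipole}, the rest is a linear combination, with constant coefficients, of
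\begin{equation}\label{terms}
\frac{(2x+\epsilon)^{k+i}}{(x+\epsilon)^i}\;\tau^lp_n^{(l)}(\tau),\qquad
\tau=-\frac{x}{x+\epsilon},\qquad 0\le l<i\le r .
\end{equation}
Here $1+2\tau=\cos\theta$ with $\theta=2\arctan\sqrt{x/\epsilon}$, so that
\[
\frac{\partial\theta}{\partial\epsilon}=-\frac{\sqrt x}{\sqrt\epsilon\,(x+\epsilon)},\qquad
\cos^2\frac\theta2=\frac{\epsilon}{x+\epsilon}.
\]
Fix $\epsilon_0>0$. On a small enough complex disc around $\epsilon_0$, independent of $x\in(0,1]$, we have $|\mathrm{Im}\,\theta|\le\sqrt x/2$, and $\cos(\theta/2)$ is bounded away from zero. Then \eqref{wigner} gives $|p_n(\tau)|\le\text{const}\cdot e^{n\sqrt x/2}$.

Since $\tau\partial_\tau=-(x+\epsilon)\partial_\epsilon$, Cauchy's estimates give the same bound for each term \eqref{terms} on a smaller disc. This bound is integrable by \eqref{moments}. Hence $I$ is real analytic on $(0,\infty)$, and so it vanishes identically.

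\medskip\noindent\textbf{The limit $\epsilon\to0$}\\
Let $0<\epsilon\le1$. The first factor in \eqref{terms} is at most $2^{k+i}(x+\epsilon)^k$. Also, $l\le r_k-1$ implies $2l+b\le2k$. We apply \eqref{derbound} in two regions.
\begin{itemize}
\item If $\epsilon\le x$, then \eqref{terms} is $O\big(x^k(1+n)^{2l+b}\big)=O\big(x^k(1+n)^{2k}\big)$.
\item If $\epsilon>x$, then $-\frac12<\tau<0$, and \eqref{terms} is $O\big((x+\epsilon)^{k-l}x^l(1+n)^{2l}\big)=O\big(x^l(1+n)^{2l}\big)$.
\end{itemize}
Both bounds are uniform in $\epsilon$ and integrable by \eqref{moments}. Dominated convergence now gives \eqref{null}.

\subsection{Sum rules for the Wilson coefficients}

Let $G$ be a rational function whose only possible finite pole is at $w=-1$, and suppose that
\begin{equation}\label{anti}
G(w)+w^kG(1/w)=0 .
\end{equation}
Then $G=O(w^k)$ at infinity, so $G/(1+w)^k$ is a polynomial in $\xi=(1-w)/(1+w)$. This polynomial is odd, because $w\to1/w$ sends $\xi\to-\xi$. Thus $G$ is a finite combination of the $G_j$ with $j$ odd. If its pole has order at most $r_k$, only those in \eqref{null} occur.

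Now take $\vec a\in\mathbb R^{k+1}$. Let $F$ be rational, with no finite pole except one of order at most $r_k$ at $w=-1$, and suppose that
\begin{equation}\label{Feq}
F(w)+w^kF(1/w)=\sum_{q=0}^ka_q\,(w^q+w^{k-q}).
\end{equation}
Then $G=F-\sum_qa_qw^q$ satisfies \eqref{anti}, and \eqref{null} gives
\begin{equation}\label{sumrule}
\vec a\cdot\vec g_k=\int d\mu\;x^k\,\pi_n(F).
\end{equation}

\section{The exact EFThedron}\label{sec:exact}

We show that \eqref{null} contains everything that crossing implies for $\vec g_k$. The amplitudes that fill the allowed region have the form
\begin{equation}\label{rat}
f(s,t)=\sum_{i,i'=1}^L\frac{C_{ii'}}{(1-x_is)(1-x_{i'}t)},\qquad C_{ii'}=C_{i'i}\in\mathbb R,
\end{equation}
with distinct $x_i\in(0,1]$. Products of poles are familiar solutions of positivity constraints \cite{CHVD,AR,FPRS}. It is essential here that the $C_{ii'}$ may be negative. We call \eqref{rat} an \emph{admissible rational amplitude} if all of its partial waves are nonnegative.

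For $\vec a\in\mathbb R^{k+1}$, we will prove that the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\vec a\cdot\vec g_k\ge0$ for every admissible measure.
\item[(ii)] $\vec a\cdot\vec g_k\ge0$ for every admissible rational amplitude.
\item[(iii)] There are real numbers $\lambda_j$, with $j$ as in \eqref{null}, such that $\vec a\cdot\vec v_n+\sum_j\lambda_jN_j(n)\ge0$ for all $n$.
\end{enumerate}
This determines the EFThedron. Let $\vec N_n$ be the vector of the $N_j(n)$ in \eqref{null}, and let $\mathcal K_k$ be the closed convex cone generated by the vectors $(\vec v_n,\vec N_n)$, $n\ge0$. Statement (iii) says that $(\vec a,\vec\lambda)$ lies in the dual cone of $\mathcal K_k$. Taking dual cones once more gives
\begin{equation}\label{cone}
\boxed{\;\overline{E_k}=\big\{\vec g\in\mathbb R^{k+1}:\ (\vec g,\vec0)\in\mathcal K_k\big\},\;}
\end{equation}
and shows that the admissible rational amplitudes are dense in this set.

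The implication (iii)$\Rightarrow$(i) follows from \eqref{null}, and (i)$\Rightarrow$(ii) is immediate. It remains to prove (ii)$\Rightarrow$(iii).

\subsection{Rational amplitudes}

For $w>0$, eq.~\eqref{coef} gives $(1-w\tau)^{-1}=\sum_nc_n(w)p_n(\tau)$ with
\begin{equation}\label{cn}
c_n(w)=(2n+b+1)\int_0^1\left(\frac{w\sigma(1-\sigma)}{1+w\sigma}\right)^n\frac{(1-\sigma)^b}{1+w\sigma}\,d\sigma>0 .
\end{equation}
The expansion converges uniformly in a complex neighbourhood of $[-1,0]$. Differentiating it at $\tau=0$ gives
\begin{equation}\label{cmom}
\sum_nc_n(w)\,v_{n,q}=w^q .
\end{equation}
Comparing the integrands in \eqref{cn} gives, for $w<w'$,
\begin{equation}\label{ratio}
c_n(w)\le\frac{1+w'}{1+w}\,\kappa^n\,c_n(w'),\qquad \kappa=\frac{w(1+w')}{w'(1+w)}<1 .
\end{equation}
The amplitude \eqref{rat} is crossing symmetric. It has the form \eqref{disp}, with
\begin{equation}\label{ratmu}
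\mu(x_i,n)=\sum_{i'}C_{ii'}\,c_n(x_{i'}/x_i),\qquad g_{k,q}=\sum_{i,i'}C_{ii'}\,x_i^k\,(x_{i'}/x_i)^q .
\end{equation}

\noindent\textbf{A ladder of masses}\\
Let $\Gamma$ be the set of rational powers of $2$, and write $c(w)$ for the sequence $(c_n(w))_{n\ge0}$. Let $V$ be the real linear span of the sequences
\begin{equation}
e(w)=c(w)+w^kc(1/w),\qquad w\in\Gamma .
\end{equation}
We claim that (ii) implies
\begin{equation}\label{Phi}
\Phi(u):=\sum_nu_n\;\vec a\cdot\vec v_n\ge0\qquad\text{for every }u\in V\text{ with all }u_n\ge0 .
\end{equation}

Finitely many elements of $\Gamma$ are integer powers of a single $\rho>1$. We can therefore write $u=\sum_{|d|\le R}\varphi_d\,c(\rho^d)$ with $\varphi_{-d}=\rho^{kd}\varphi_d$, and we set $\varphi_d=0$ for $|d|>R$. For large $L$ take
\begin{equation}
x_i=\rho^{\,i-L},\qquad C^0_{ii'}=x_i^{-k}\,\varphi_{i'-i},\qquad 1\le i,i'\le L .
\end{equation}
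The matrix $C^0$ is symmetric. Call an index interior if $R<i\le L-R$. Put $C_{ii'}=C^0_{ii'}$ if both indices are interior, and $C_{ii'}=|C^0_{ii'}|$ otherwise.

For interior $i$, eq.~\eqref{ratmu} gives $\mu(x_i,n)\ge x_i^{-k}u_n\ge0$. For any other $i$, every term in $\mu(x_i,n)$ is nonnegative. So $C$ defines an admissible rational amplitude. The number of entries changed or cut off at the two ends of the ladder does not depend on $L$. Hence, by \eqref{ratmu} and \eqref{cmom},
\begin{equation}
g_{k,q}=L\sum_d\varphi_d\,\rho^{qd}+O(1)=L\sum_nu_nv_{n,q}+O(1).
\end{equation}
Applying (ii) and letting $L\to\infty$ proves \eqref{Phi}.

\subsection{Completeness of the null constraints}

\noindent\textbf{Extending the functional}\\
We use the extension theorem of M.~Riesz, with the tail argument that is standard in moment problems \cite{Sch}. The theorem concerns a real vector space $U=V+P$, where $V$ is a subspace and $P$ is a convex cone. It states that a linear functional on $V$ which is nonnegative on $V\cap P$ extends to a linear functional on $U$ which is nonnegative on $P$.

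Let $U$ consist of the sequences bounded in modulus by a multiple of some $c(w)$, $w\in\Gamma$, and let $P$ be its nonnegative elements. By \eqref{ratio}, $U$ is a vector space containing $V$. Since $e(w)\ge c(w)$, we have $U=V+P$. So $\Phi$ extends to $U$. Let $h_n\ge0$ be its value on the $n$-th unit sequence.

Take $w<w'$ in $\Gamma$. By \eqref{ratio}, the part of $c(w)$ with $n\ge M$ lies between $0$ and $\text{const}\cdot\kappa^Mc(w')$. The value of $\Phi$ on this part therefore tends to zero as $M\to\infty$, and
\begin{equation}\label{Fdef}
\Phi(c(w))=F(w):=\sum_nh_n\,c_n(w).
\end{equation}
On the other hand, \eqref{cmom} gives $\Phi(e(w))=\sum_qa_q(w^q+w^{k-q})$. Thus $F$ satisfies \eqref{Feq} for $w\in\Gamma$. Both terms on the left of \eqref{Feq} are nonnegative, so $h_nc_n(w)\le\text{const}\cdot(1+w)^k$.

For $n\ge2$, choose $w\in\Gamma\cap[n^2,2n^2]$ and keep only the range $\frac1{2n}\le\sigma\le\frac1n$ in \eqref{cn}. There $(w\sigma/(1+w\sigma))^n\ge e^{-2}$, $(1-\sigma)^{n+b}\ge2^{-2-b}$ and $1+w\sigma\le1+2n$. Hence $c_n(w)\ge\text{const}/n$, and
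\begin{equation}\label{hpoly}
h_n=O(n^{2k+1}).
\end{equation}

\noindent\textbf{$F$ is rational}\\
Let $|w|\le1$ and $\eta=|1+w|>0$. For $\sigma\in[0,1]$ we have $|1+w\sigma|\ge1-\sigma$. Also $\eta\le|1+w\sigma|+(1-\sigma)$, so $|1+w\sigma|\ge\eta/2$. Therefore
\begin{equation}
\left|\frac{w\sigma(1-\sigma)}{1+w\sigma}\right|\le\min\Big(\sigma,\frac{2(1-\sigma)}\eta\Big)\le\frac2{2+\eta}.
\end{equation}
The set of $w\notin(-\infty,-1]$ on which the left side is less than $1$ for all $\sigma\in[0,1]$ is open. It contains the positive axis and the closed unit disc with $-1$ removed. By \eqref{cn} and \eqref{hpoly}, the series \eqref{Fdef} converges locally uniformly on this set. Moreover, $|F(w)|=O(\eta^{-2k-4})$ in the disc.

The set $\Gamma$ accumulates at $w=1$. By analytic continuation, \eqref{Feq} holds near the whole arc $|w|=1$, $w\ne-1$. We can then use \eqref{Feq} to define $F$ for $|w|>1$. This extends $F$ holomorphically to $\mathbb C\setminus\{-1\}$. The extension is $O(|1+w|^{-2k-4})$ near $-1$ and $O(|w|^k)$ at infinity. So $F$ is rational, and its only possible finite pole is at $-1$.

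\medskip\noindent\textbf{The order of the pole}\\
We can write $c_n(w)=(2n+b+1)\int_0^1(1-\sigma)^bp_n(-\sigma)(1+w\sigma)^{-1}d\sigma$. Together with \eqref{pipole} and the orthogonality \eqref{orth}, this gives $\pi_{n'}(c_n)=\delta_{nn'}$. Hence $h_n=\pi_n(F)$.

The function $G=F-\sum_qa_qw^q$ satisfies \eqref{anti}. It is therefore a finite sum $\sum_j\lambda_jG_j$ over odd $j$, and
\begin{equation}
0\le h_n=\vec a\cdot\vec v_n+\sum_j\lambda_jN_j(n).
\end{equation}
Suppose that the largest $j$ with $\lambda_j\neq0$ is $k+r$ with $r\ge1$, so that $F$ has a pole of order $r$. By \eqref{pipole} and \eqref{refl},
\[
h_n=H_0(n)+(-1)^nH_1(n),
\]
where $H_0$ is a polynomial of degree at most $2k$ and $H_1$ is a polynomial of degree exactly $b+2(r-1)$. Since $h_n\ge0$ for large $n$ of both parities, we need $b+2(r-1)\le2k$. As $k+r$ is odd, this says that $r\le r_k$. This proves (iii), and with it \eqref{cone}.

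\medskip\noindent\textbf{Relation to the fixed-$u$ sum rules}\\
The amplitudes \eqref{rat} decay as $1/s$ at any fixed $t$ away from the poles, and as $1/s^2$ at fixed $u$. So assuming a fixed-$u$ Regge bound, or a Mandelstam representation, cannot shrink \eqref{cone}.

For $\N=4$, the fixed-$u$ constraints $\mathcal Y_{k,q}$ in eq.~(3.19) of \cite{BEH} are themselves contained in \eqref{null}. They are combinations of $x^kv_{n,q}$ and $(-1)^nx^kv_{n,q'}$ with $q,q'\le k$. By \eqref{pipole} and \eqref{refl}, each is $x^k\pi_n(G)$ for a rational $G$ with a pole of order at most $k+1$ at $-1$. They hold for the amplitude $[(1-xs)(1-yt)]^{-1}+(s\leftrightarrow t)$. Since $\sum_nc_n(w)\pi_n(G)=G(w)$, this means that $x^kG(y/x)+y^kG(x/y)=0$, which is \eqref{anti}.

\section{Optimal bounds at all orders}\label{sec:bounds}

We now prove \eqref{main}. Throughout, $k\ge2$ and $1\le q\le k-1$. The lower bound follows from \eqref{chain}. It is optimal because $f=[(1-s)(1-yt)]^{-1}+(s\leftrightarrow t)$ is admissible and has $g_{k,q}=y^q+y^{k-q}$, where $y>0$ can be arbitrarily small.

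\subsection{Two identities}

For integers $1\le Q\le K-1$ define
\begin{equation}\label{T}
T_{K,Q}(w)=\sum_{r=1}^{K-1}\left[\binom{r-1}{Q-1}+\binom{r-1}{K-Q-1}\right]\frac{w^K}{(1+w)^r}.
\end{equation}
The first identity is
\begin{equation}\label{Tid}
T_{K,Q}(w)+w^KT_{K,Q}(1/w)=w^Q+w^{K-Q}.
\end{equation}
To prove it, toss a coin that shows heads with probability $w/(1+w)$, and stop as soon as there are $K-Q$ heads or $Q$ tails. This takes at most $K-1$ tosses, so
\[
\sum_{r=1}^{K-1}\left[\binom{r-1}{K-Q-1}w^{K-Q}+\binom{r-1}{Q-1}w^{r-Q}\right]\frac1{(1+w)^r}=1 .
\]
Multiplying by $w^Q$ and adding the same equation with $Q\to K-Q$ gives \eqref{Tid}.

The second identity evaluates $\pi_n$ on the terms of \eqref{T}. The result is zero for $n<K$. For $n=K+\nu$ with $\nu\ge0$, expanding in $w$ and using \eqref{pn} gives
\begin{equation}\label{hyp}
\pi_n\!\left(\frac{w^K}{(1+w)^r}\right)=v_{n,K}\sum_{i=0}^\nu\frac{(-\nu)_i\,(\nu+2K+b+1)_i\,(r)_i}{i!\,(K+1)_i\,(K+1)_i}.
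\end{equation}

\subsection{$\N\le3$}

\noindent\textbf{The bound}\\
By \eqref{Tid}, we may use $F=T_{k,q}$ in \eqref{sumrule}. This gives $g_{k,q}=\int x^k\pi_n(T_{k,q})\,d\mu$. The coefficients in \eqref{T} are nonnegative and add up to $\binom{k-1}{q}+\binom{k-1}{k-q}=\binom kq$. Since $\int x^kv_{n,k}\,d\mu=g_{k,k}=g_{k,0}$, it suffices to show that
\begin{equation}\label{key}
\left|\pi_n\!\left(\frac{w^k}{(1+w)^r}\right)\right|\le v_{n,k},\qquad1\le r\le k-1 .
\end{equation}
In \eqref{hyp} with $K=k$, write $(r)_i/(k+1)_i^2=M_i/(k+3)_i$, where
\begin{equation}
M_i=\frac{(r)_i}{(k-1)_i}\cdot\frac{k(k-1)}{(k+1)(k+2)}\left(1+\frac2{k-1+i}\right)\left(1+\frac2{k+i}\right).
\end{equation}
Each factor is the $i$-th moment of a positive measure on $[0,1]$. The first comes from a beta distribution, or from a point mass if $r=k-1$. For the last two, use $1+2/(c+i)=1^i+2\int_0^1\sigma^{i+c-1}d\sigma$.

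Products of such moment sequences are again moment sequences, and $M_0=1$. So the $M_i$ are the moments of a probability measure on $[0,1]$. The sum in \eqref{hyp} is then the average, in this measure, of
\begin{equation}
{}_2F_1(-\nu,\nu+2k+b+1;k+3;\sigma)=\frac{P_\nu^{(k+2,\,k+b-2)}(1-2\sigma)}{P_\nu^{(k+2,\,k+b-2)}(1)} .
\end{equation}
We have $0\le k+b-2\le k+2$, so this function is bounded by $1$ in modulus, by \eqref{max}. This proves \eqref{key}, and hence $g_{k,q}\le\binom kq\,g_{k,0}$.

\medskip\noindent\textbf{Optimality}\\
By \eqref{coef}, $(1+\tau)^k=\sum_{n\le k}\gamma_np_n(\tau)$ with $\gamma_n\ge0$. Then $\sum_n\gamma_nv_{n,q}=\binom kq$. Writing $[w^k]$ for the coefficient of $w^k$, we get
\begin{equation}\label{middle}
\sum_n\gamma_nN_j(n)=[w^k]\,(1+w)^kG_j(w)=[w^k]\,(1-w)^j(1+w)^{2k-j}.
\end{equation}
For odd $j\le2k-1$, the last expression is the middle coefficient of a polynomial of degree $2k$ that changes sign when its coefficients are reversed. It therefore vanishes. By \eqref{cone}, the coefficient vector of $(s+t)^k$ lies in $\overline{E_k}$. This point saturates the bounds for all $q$ at once.

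\subsection{$\N=4$}

Now $b=0$, and poles of order $k+1$ are allowed. For $0\le q\le k$, we may use $F=T_{k+2,q+1}(w)/w$ in \eqref{sumrule}. This gives
\begin{equation}\label{N4sum}
g_{k,q}=\int d\mu\;x^k\sum_{r=1}^{k+1}t_r^{(q)}U_r(n),
\end{equation}
where
\[
t_r^{(q)}=\binom{r-1}{q}+\binom{r-1}{k-q},\qquad
U_r(n)=\pi_n\!\left(\frac{w^{k+1}}{(1+w)^r}\right).
\]
Only $n=k+1+\nu$ with $\nu\ge0$ contributes. Let $\bar r=k+2-r$. The numbers $(r)_i/(k+2)_i$ are the moments of the beta distribution with parameters $r$ and $\bar r$. So \eqref{hyp} becomes
\begin{equation}
U_r(n)=v_{n,k+1}\,
\frac{\int_{-1}^1(1-z)^{r-1}(1+z)^{\bar r-1}P_\nu^{(k+1,k+1)}(z)\,dz}
{P_\nu^{(k+1,k+1)}(1)\int_{-1}^1(1-z)^{r-1}(1+z)^{\bar r-1}\,dz}.
\end{equation}
We claim that
\begin{equation}\label{Uprop}
U_{\bar r}=(-1)^\nu U_r,\qquad\text{and}\qquad U_r\ge0\ \text{ for }r\le\bar r .
\end{equation}
The first property follows from $z\to-z$. For the second, write the weight as $(1-z^2)^{k+1}\phi(z)$ with $\phi(z)=(1+z)^{\bar r-r}(1-z^2)^{-\bar r}$. The Taylor coefficients of $\phi$ are nonnegative, and Rodrigues' formula gives $\int_{-1}^1(1-z^2)^{k+1}z^iP_\nu^{(k+1,k+1)}(z)\,dz\ge0$ for every $i$. We may integrate term by term because $(1-z^2)^{k+1}\phi(|z|)$ is bounded.

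\medskip\noindent\textbf{The bound for $k\ge3$}\\
Let $1\le q\le k-1$, and put $B=\binom kq$ and $t_r=t_r^{(q)}$. Since $t_r^{(0)}=1+\delta_{r,k+1}$, eq.~\eqref{N4sum} gives
\begin{equation}
\tfrac23B\,g_{k,0}-g_{k,q}=\int d\mu\;x^k\sum_r\omega_rU_r(n),\qquad
\omega_r=\tfrac23B\,(1+\delta_{r,k+1})-t_r .
\end{equation}
By \eqref{Uprop}, the integrand is nonnegative if $\omega_r\pm\omega_{\bar r}\ge0$ for all $r\le\bar r$.

For $r=1$ this holds because $t_1=0$ and $t_{k+1}=2B$, so that $\omega_1=-\omega_{k+1}=\frac23B$. For $2\le r\le\bar r$, we use that $t_r$ is nondecreasing and convex in $r$. The first property gives $\omega_r\ge\omega_{\bar r}$. The second gives
\begin{equation}
t_r+t_{\bar r}\le t_2+t_k=\delta_{q,1}+\delta_{q,k-1}+B\le1+B\le\tfrac43B,
\end{equation}
where we used $k\ge3$ and $B\ge3$. Thus $\omega_r+\omega_{\bar r}\ge0$, and $g_{k,q}\le\frac23\binom kq\,g_{k,0}$.

\medskip\noindent\textbf{Optimality for $k\ge3$}\\
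We combine three points of $\mathcal K_k$. In the table, $0\le q\le k$, and $j\le2k+1$ is odd.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
point of $\mathcal K_k$ & component $q$ & component $j$\\\hline
$\sum_n\gamma_n(\vec v_n,\vec N_n)$ & $\binom kq$ & $(-1)^k\,2^{2k}\,\delta_{j,2k+1}$\\
$(\vec v_0,\vec N_0)$ & $\delta_{q,0}$ & $1$\\
$\lim_{n\to\infty}(\vec v_n,\vec N_n)/v_{n,k}$, with $n-k$ odd & $\delta_{q,k}$ & $-1-(-1)^k\,2^{2k+1}\,\delta_{j,2k+1}$\\\hline
\end{tabular}
\end{center}
The first row follows from \eqref{middle}, together with
\[
[w^k]\,\frac{(1-w)^{2k+1}}{1+w}=(-1)^k\sum_{i=0}^k\binom{2k+1}{i}=(-1)^k2^{2k}.
\]
For the third row, the polynomial part of $G_j$ has leading term $-w^k$. By \eqref{pipole} and \eqref{refl}, the only pole term that survives the limit is $2^{2k+1}(1+w)^{-k-1}$ in $G_{2k+1}$. It contributes $(-1)^n2^{2k+1}$.

Twice the first row plus the other two has no $j$ components. By \eqref{cone}, the coefficient vector of
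\begin{equation}
2(s+t)^k+s^k+t^k
\end{equation}
lies in $\overline{E_k}$. It has $g_{k,q}/g_{k,0}=\frac23\binom kq$ for all $1\le q\le k-1$.

\medskip\noindent\textbf{The case $k=2$}\\
Here \eqref{N4sum} gives
\[
\tfrac32\,g_{2,0}-g_{2,1}=\int d\mu\;x^2\big(\tfrac32U_1-\tfrac12U_2-U_3\big).
\]
For odd $\nu$, eq.~\eqref{Uprop} gives $U_2=0$, and the bracket is $\frac52U_1\ge0$. For even $\nu$ the bracket is $\frac12(U_1-U_2)$, and $n\ge3$ is odd. Put $J=n(n+1)$. Partial fractions and \eqref{pipole} give $U_1=\frac14J(J-2)-J+2$ and $U_2=2J-4$. Hence
\[
U_1-U_2=\tfrac14(J-2)(J-12)\ge0,
\]
which proves the bound $\frac32$.

To see that it is optimal, expand
\[
\frac14\sum_{i=0}^3(1+\tau)^i=1+\frac32\tau+\tau^2+\frac14\tau^3=\sum_n\gamma'_np_n(\tau).
\]
The $\gamma'_n$ are nonnegative by \eqref{coef}. As in \eqref{middle},
\[
\sum_n\gamma'_nN_j(n)=\tfrac14\,[w^3]\,(1-w)^j(1+w)^{6-j}=0,\qquad j=1,3,5 .
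\]
So $(1,\frac32,1)\in\overline{E_2}$. This completes the proof of \eqref{main}.

\section{Conclusion}

We have determined the closure of the supersymmetric EFThedron at every fixed derivative order. The infinitely many crossing conditions of other orders affect it only through finitely many backward sum rules. The optimal bounds on $g_{k,q}/g_{k,0}$ are the same for $\N=0,1,2,3$, so the steady decrease with $\N$ in the upper bounds of \cite{LY} comes from imposing crossing at one order only. At $\N=4$ there is one more null constraint, and the bounds drop.

Optimality refers to the assumptions of section \ref{sec:review}. For $\N<4$, other helicity configurations may give more information, and for any $\N$ so may higher-point amplitudes \cite{EHM}. We have also not treated ratios of coefficients of different orders, which involve the mass gap.

The amplitudes \eqref{rat} have infinitely many spins at each mass. Averaging $f(\lambda s,\lambda t)$ over $\lambda\in(0,1)$ with a smooth, nonnegative, compactly supported weight turns the poles into continuous spectral densities and only rescales $\vec g_k$. The same region is therefore filled by amplitudes with cuts. We leave open whether it is also filled by meromorphic amplitudes with polynomial residues.

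\appendix
\section{Conventions and Jacobi polynomials}\label{app}

We use the normalization $P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}$ of \cite{Sz}, and $\binom ij=0$ for integers $0\le i<j$. The polynomials \eqref{pn} satisfy
\begin{equation}\label{orth}
\int_0^1(1-\sigma)^b\,p_n(-\sigma)\,p_{n'}(-\sigma)\,d\sigma=\frac{\delta_{nn'}}{2n+b+1}.
\end{equation}
Let $H(\tau)$ be analytic on $[-1,0]$. By Rodrigues' formula, the coefficient of $p_n$ in its expansion is
\begin{equation}\label{coef}
\frac{2n+b+1}{n!}\int_0^1\sigma^n(1-\sigma)^{n+b}\,H^{(n)}(-\sigma)\,d\sigma .
\end{equation}
The expansion converges locally uniformly inside the largest ellipse with foci $-1$ and $0$ in which $H$ is analytic \cite[Theorem 9.1.1]{Sz}.

The reflection formula for Jacobi polynomials gives
\begin{equation}\label{refl}
\frac{(-1)^l\,p_n^{(l)}(-1)}{l!}=(-1)^n\binom{n+b}{b}\binom nl\frac{(n+b+1)_l}{(b+1)_l}.
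\end{equation}
This is $(-1)^n$ times a polynomial in $n$ of degree $b+2l$. For $b=0$ it equals $(-1)^nv_{n,l}$.

For $\alpha,\beta\ge0$, Theorems 7.32.1 and 7.32.2 of \cite{Sz} give
\begin{equation}\label{max}
\max_{[-1,1]}\big|P_n^{(\alpha,\beta)}\big|=\binom{n+\max(\alpha,\beta)}{n},\qquad
\max_{[0,1]}\big|P_n^{(\alpha,\beta)}\big|=O(n^\alpha).
\end{equation}
Since $p_n^{(l)}(\tau)=(n+b+1)_l\,P_{n-l}^{(l,\,b+l)}(1+2\tau)$, it follows that for fixed $l$
\begin{equation}\label{derbound}
p_n^{(l)}(\tau)=O\big((1+n)^{2l+b}\big)\ \text{ on }[-1,0],\qquad
p_n^{(l)}(\tau)=O\big((1+n)^{2l}\big)\ \text{ on }[-\tfrac12,0].
\end{equation}
Finally, $\cos^b(\theta/2)\,P_n^{(0,b)}(\cos\theta)$ is the Wigner function $d^{\,n+b/2}_{b/2,\,b/2}(\theta)$. This is a matrix element of $e^{-i\theta J_y}$ in the representation of spin $n+b/2$. Hence, for complex $\theta$,
\begin{equation}\label{wigner}
\big|\cos^b(\theta/2)\,P_n^{(0,b)}(\cos\theta)\big|\le e^{(n+b/2)\,|\mathrm{Im}\,\theta|}.
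\end{equation}

\end{document}
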